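# Nonlocal variational symmetries and pluri-Lagrangian structures in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petrera and Vermeeren showed that commuting local evolution equations in $1+1$ dimensions, which are Lagrangian and are variational symmetries of one another, admit a pluri-Lagrangian 2-form. They recorded the conjecture that $d$-dimensional hierarchies admit $d$-forms. For $d>2$ the flows of the standard hierarchies are nonlocal. We treat flows containing nested inverses of constant-coefficient differential operators, in any dimension. Such a hierarchy has a pluri-Lagrangian $d$-form with a given kinetic term, local in the fields and finitely many potentials, if and only if its flows are variational symmetries of that term. The form is closed on solutions, and its multi-time Euler-Lagrange equations imply the flows. For dispersive polynomial hierarchies, one Lagrangian and a test on the linear parts suffice. As an application we obtain 4-forms for the self-dual Yang-Mills and second heavenly hierarchies.

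## 1 Introduction

Lobb and Nijhoff [10] proposed to describe a compatible family of $d$-dimensional equations by a single $d$-form, called a Lagrangian multiform or pluri-Lagrangian form. Solutions of the family should be critical for the integral of this form over every $d$-dimensional surface in the space of all independent variables. For the continuous theory see [20].

Variational symmetries are a general source of such forms. Petrera and Suris [15] established this in mechanics. Petrera and Vermeeren [16] did so for commuting local evolution equations in $1+1$ dimensions. They assume that each equation has a Lagrangian $p\,u_{t_i}-h_i$ and that each flow is a variational symmetry of the other Lagrangians. Their 2-form is closed on solutions up to a constant, whose vanishing was related to involutivity in [21]. Sleigh, Nijhoff and Caudrelier [18] associated a $d$-form with one local variational symmetry in any dimension, and iterated this step for autonomous polynomial data.

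These results leave open the conjecture for $d>2$ recalled in [16], because the higher flows of the standard multidimensional hierarchies are not local. For the Kadomtsev-Petviashvili (KP) hierarchy this obstacle is pointed out in [19], where a 3-form is built from the dressing operator instead. Another 3-form was found for the Darboux system [13]. For heavenly equations, 2-forms are known for the systems governing their hydrodynamic reductions [6]. Each of these constructions is specific to its equations.

Here we allow *quasi-local* flows, in a sense that extends that of Mikhailov and Yamilov [12]. We prove the following.

- In any dimension, a quasi-local hierarchy has a local pluri-Lagrangian $d$-form with prescribed kinetic term if and only if its flows are variational (Theorem 4). This decides the conjecture for this class, and contains the existence theorem of [16].
- For dispersive polynomial hierarchies, only one equation needs to be Lagrangian. Commutativity and the variational property of its symmetries can be read off from their linear parts (Theorem 7).
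- For a large class of Lagrangian equations, having infinitely many symmetries is equivalent to belonging to an infinite pluri-Lagrangian hierarchy (Corollary 8).

The main new tool is an algebraic Poincaré lemma for quasi-local forms (Lemma 3). The descent argument in which we use it is standard for local forms. The passage from forms on the equation to a Lagrangian follows an idea used for ordinary actions in [8, 2]. The use of symbols and of the absence of resonances goes back to [23, 11, 22], and part (a) of Theorem 7 is of a type familiar from that literature.

Sections 2 and 3 introduce quasi-local functions and the pluri-Lagrangian problem. Sections 4 and 5 contain the main results, and Section 6 applies them to three examples.

## 2 Quasi-local field theory

### 2.1 Local functions

Let $x=(x_1,\dots,x_n)$ be the space variables, let $d=n+1\ge2$, and let $u=(u^1,\dots,u^m)$ be real fields. We denote by $\mathcal A_0$ the algebra of smooth functions of finitely many $x$-derivatives $u_I$ (the *smooth case*), or of polynomials in them (the *polynomial case*). The functions vanishing at $u=0$ form an ideal $\mathfrak m_0$.

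The total derivatives generate the ring $R=\mathbb R[D_1,\dots,D_n]$. Unless stated otherwise, modules are $R$-modules, and tensor products are over $\mathbb R$, with $D_a$ acting by the Leibniz rule. We write $\operatorname{Div}F=\sum_aD_aF$ for a module $F$. We use three facts; see [5] for the commutative algebra.

**(F1)** Flatness and torsion-freeness pass to direct summands, extensions, direct limits and localizations.

**(F2)** If $F$ is flat, or torsion-free, then so is $F\otimes Y$ for every module $Y$. Indeed, by integration by parts each element of $R\otimes Y$ is uniquely of the form $\sum_ID_I(1\otimes y_I)$, so $R\otimes Y$ is free. Flat modules are direct limits of free ones, and finitely generated torsion-free modules embed in free ones.

**(F3)** If $F$ is flat, then $\mathrm d_x=\sum_a\mathrm dx_a\wedge D_a$ is exact on $F$-valued forms of degree less than $n$. Indeed, this complex is the Koszul complex of $D_1,\dots,D_n$ tensored over $R$ with $F$.

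The vertical 1-forms $\sum a_I\cdot\delta u_I$ make up the free module $\Omega^1_0=\mathcal A_0\otimes V_0$, where $V_0\cong R^m$ is the span of the $u_I$. The vertical differential $\delta:\mathfrak m_0\to\Omega_0^1$ has the $R$-linear left inverse
$$\sum a_I\cdot\delta u_I\mapsto\sum u_I\cdot\int_0^1a_I[\lambda u]\,\mathrm d\lambda .$$
Hence $\mathfrak m_0$ is flat.

### 2.2 Quasi-local functions

Fix a multiplicative set $S\subset R\setminus\{0\}$ that contains $1$ and is stable under $P\mapsto P^\dagger=P(-D)$. These are the operators to be inverted.

Let $\mathcal C=\mathbb R\oplus\mathfrak c$ be a commutative algebra with commuting derivations $D_a$, where $\mathfrak c$ is an invariant torsion-free ideal. Put $M=S^{-1}\mathfrak c$ and $V=M/\mathfrak c$. Choose $v_\alpha\in M$ projecting to an $\mathbb R$-basis of $V$, and form the polynomial ring
$$\mathcal C'=\mathcal C[v_\alpha].$$
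It contains $M=\mathfrak c\oplus\operatorname{span}(v_\alpha)$, and the $D_a$ extend from $\mathcal C$ and $M$ to commuting derivations. Let $\mathfrak c'$ be the ideal generated by $M$. The result does not depend on the choice of the $v_\alpha$. For a related construction with one derivation see [7].

**Lemma 1.** *The module $\mathfrak c'$ is torsion-free. It is flat if $\mathfrak c$ is flat.*

*Proof.* Filter $\mathfrak c'$ by the spans of products of at most $j$ elements of $M$. The $j$-th quotient $G_j$ is $\operatorname{Sym}^jM$ modulo the products with at least two factors in $\mathfrak c$. It has the submodule $\mathfrak c\otimes\operatorname{Sym}^{j-1}V$, with quotient $\operatorname{Sym}^jV$. Consider the $R$-linear map
$$G_j\to M\otimes\operatorname{Sym}^{j-1}V,\qquad m_1\cdots m_j\mapsto\sum_im_i\otimes\prod_{i'\ne i}\bar m_{i'},$$
where the bar denotes the class in $V$. It is the identity on the submodule. On the quotient it induces the split injection $\operatorname{Sym}^jV\to V\otimes\operatorname{Sym}^{j-1}V$. So it is injective, and $G_j$ is torsion-free by (F2).

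Its cokernel $C$ is a direct summand of $V\otimes\operatorname{Sym}^{j-1}V$. If $\mathfrak c$ is flat, the latter module has the flat resolution $\mathfrak c\otimes\operatorname{Sym}^{j-1}V\hookrightarrow M\otimes\operatorname{Sym}^{j-1}V$. Then $\operatorname{Tor}_1(G_j,\cdot)=\operatorname{Tor}_2(C,\cdot)=0$, so $G_j$ is flat. Both claims follow by (F1). ∎

We can therefore define
$$\mathcal A_{l+1}=\mathcal A_l',\qquad \mathfrak m_{l+1}=\mathfrak m_l',\qquad\mathcal A=\bigcup_l\mathcal A_l,\qquad\mathfrak m=\bigcup_l\mathfrak m_l .$$
The elements of $\mathcal A$ are the *quasi-local functions*. The modules $\mathfrak m_l$ and $\mathfrak m$ are flat, and each $P\in S$ is bijective on $\mathfrak m$. We write $V_l$ for the module $V$ used to build $\mathcal A_l$, and call the corresponding $v_\alpha$ the *coordinates of level $l$*. The $u_I$ are the coordinates of level $0$.

The construction has a universal property.

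**(U)** Let $\mathcal B$ be a commutative algebra with commuting derivations $D_a$ and an invariant ideal $\mathfrak b$ on which $S$ acts bijectively. An $R$-linear homomorphism $(\mathcal A_0,\mathfrak m_0)\to(\mathcal B,\mathfrak b)$ extends uniquely to $(\mathcal A,\mathfrak m)$. The same holds for $R$-linear derivations with values in $\mathfrak b$.

At each level one extends first linearly to $M$, and then to the polynomial ring.

**Example 1.** Let $n=2$, with variables $x,y$ and $S=\{\pm D_x^j\}$. The first two flows of the potential KP hierarchy are
$$\begin{aligned}
u_{t_3}&=\tfrac14u_{xxx}+\tfrac32u_x^2+\tfrac34D_x^{-1}u_{yy},\\
u_{t_4}&=\tfrac12u_{xxy}+2u_xu_y+\tfrac12D_x^{-2}u_{yyy}+D_x^{-1}(u_x^2)_y .
\end{aligned}\tag{1}$$

### 2.3 Variational symmetries

Let $\Omega^j_l$ be the module of differential $j$-forms in the coordinates of $\mathcal A_l$, and let $\Omega^j=\bigcup_l\Omega^j_l$. Their exterior derivative is denoted by $\delta$. By the ordinary Poincaré lemma, the sequence $0\to\mathfrak m_l\to\Omega^1_l\to\Omega^2_l\to\cdots$ is exact.

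For $Q\in\mathfrak m^m$, the evolutionary vector field $\sum_ID_IQ\cdot\partial/\partial u_I$ extends by (U) to a derivation $\mathfrak D_Q$ of $\mathcal A$. It acts on forms by Lie derivative, and commutes with $\delta$ and the $D_a$.

Fix a *kinetic form* $\vartheta\in\Omega^1$. The form $p\cdot\delta u$ corresponds to the kinetic term $p\cdot u_t$. We call $Q$ *variational* if
$$\mathfrak D_Q\vartheta\in\delta\mathfrak m+\operatorname{Div}\Omega^1. \tag{2}$$
With $\delta$ read as a time derivative, this says that $\mathfrak D_Q$ changes the kinetic term by a space-time divergence. It is the part of the hypothesis of [16] that involves time derivatives.

## 3 Pluri-Lagrangian field theory

### 3.1 Hierarchies and potentials

A *hierarchy* is a system
$$u_{t_i}=Q_i,\qquad Q_i\in\mathfrak m^m,\qquad i=1,\dots,N, \tag{3}$$
for which the derivations $\mathfrak D_i=\mathfrak D_{Q_i}$ commute. We assume $N\ge2$.

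A *system of potentials* is a finite sequence $w^1,\dots,w^s\in\mathfrak m$ with relations
$$P_\beta w^\beta=f_\beta,\qquad P_\beta\in S, \tag{4}$$
where $f_\beta$ is a polynomial over $\mathcal A_0$ in $w^1,\dots,w^{\beta-1}$ and their $x$-derivatives. Any finite subset of $\mathcal A$ becomes local in a suitable system: take the coordinates occurring in it, then those occurring in their relations (4), and so on. We always assume that the $Q_i$ are local in $z=(u,w)$.

Now regard $z$ as a collection of independent fields on the multi-time $\mathbb R^{n+N}$. Let $\mathcal J$ be the polynomial ring over $\mathcal A_0$ in all remaining jet variables of $z$, and let $\Omega^1_{\mathcal J}$ be its module of vertical 1-forms. Substitution gives a homomorphism
$$\pi:\mathcal J\to\mathcal A,\qquad \pi D_a=D_a\pi,\qquad\pi D_{t_i}=\mathfrak D_i\pi,$$
which extends to forms. Put $\mathcal I=\ker\pi$. A *solution* is a smooth field $z$ on which $\mathcal I$ vanishes.

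Every choice of values for the coordinates of $\mathcal A$ determines the Taylor series of a formal solution. The next lemma shows that $\mathcal I$ adds to (3) and (4) only the consistency of the constants of integration. It also shows that no solution is lost when potentials are added.

**Lemma 2.**

*(a) $\mathcal I$ is the smallest differential ideal that contains the equations (3) and (4) and has the following property: if it contains $PF$, where $0\ne P\in R$ and $F\in\mathcal J$ vanishes at $z=0$, then it contains $F$.*

*(b) A solution on a convex open set $U$ extends to a solution for every larger system of potentials.*

*Proof.* (a) Let $\mathcal I_0$ be the ideal described. Since $\mathfrak m$ is torsion-free, $\mathcal I_0\subset\mathcal I$. Lemma 1 applies to $\mathcal C=\mathcal J/\mathcal I_0$, so we can form $\hat{\mathcal C}=\mathcal C\cup\mathcal C'\cup\mathcal C''\cup\cdots$. The $D_{t_i}$ extend to commuting derivations of $\hat{\mathcal C}$.

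By (U), the map $\mathcal A_0\to\mathcal C$ extends to $\sigma:\mathcal A\to\hat{\mathcal C}$. By (4) and induction on $\beta$, it sends each potential to the corresponding field. Hence $\sigma Q_i=u_{t_i}$. So $\sigma\mathfrak D_i=D_{t_i}\sigma$ holds on $\mathcal A_0$, and by (U) on $\mathcal A$. Therefore $\sigma\pi$ is the quotient map $\mathcal J\to\mathcal C$, which gives $\mathcal I\subset\mathcal I_0$.

(b) We use the Ehrenpreis-Malgrange theorem [4]: on a convex open set, a constant-coefficient system $P_j(\partial)g=g_j$ with smooth right-hand sides has a smooth solution, provided that $\sum A_j(\partial)g_j=0$ whenever $\sum A_jP_j=0$. By Baer's criterion, this says that $C^\infty(U)$ is an injective $\mathbb R[\partial_x,\partial_t]$-module.

A solution defines a homomorphism $\mathcal C\to C^\infty(U)$ that respects all derivations. By injectivity it extends from $\mathfrak c$ to $S^{-1}\mathfrak c$, and then multiplicatively to $\mathcal C'$. By iteration it extends to $\hat{\mathcal C}$. Composing with $\sigma$ assigns compatible values to all elements of $\mathcal A$. ∎

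### 3.2 Pluri-Lagrangian problems

Let $\mathcal L$ be a $d$-form on $\mathbb R^{n+N}$ with coefficients in $\mathcal J$. We put $\mathrm dx=\mathrm dx_1\wedge\dots\wedge\mathrm dx_n$ and write $\mathcal L_i$ for the coefficient of $\mathrm dt_i\wedge\mathrm dx$. The operator $\delta$ acts on coefficients, so it commutes with the exterior derivative $\mathrm d$.

A field $z$ is *critical* if $\int_\Gamma\mathcal L$ is stationary for every compact oriented $d$-dimensional surface $\Gamma$, under variations vanishing with all derivatives on $\partial\Gamma$. It is known [20, 18] that this holds if and only if $\delta\mathrm d\mathcal L=0$ on $z$. In other words, all partial derivatives of the coefficients of $\mathrm d\mathcal L$ with respect to the jet variables must vanish. These are the *multi-time Euler-Lagrange equations*. In particular, all solutions are critical if the coefficients of $\mathrm d\mathcal L$ lie in $\mathcal I^2$. This is the double zero property of [16, 18].

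Fix a kinetic term $p\cdot z_t$, where $p$ has components in $\mathcal J$ without time derivatives. Put $\tilde\vartheta=p\cdot\delta z$ and $\vartheta=\pi\tilde\vartheta$. Consider functions
$$L_i=p\cdot z_{t_i}-h_i,\qquad h_i\in\mathcal J\text{ without time derivatives}. \tag{5}$$
Integration by parts gives
$$\delta L_i=E_i\cdot\delta z+D_{t_i}\tilde\vartheta+\sum_aD_a\tilde\eta_i^a, \tag{6}$$
where $E_i$ is the variational derivative of $L_i$ with respect to $z$. Following [16], we call $L_i$ a *Lagrangian for the $i$-th flow* if the components of $E_i$ lie in $\mathcal I$. In that case, applying $\pi$ to (6) shows that $Q_i$ is variational.

**Example 2.** With a potential satisfying $w_x=u_y$, the flows (1) have the Lagrangians
$$\begin{aligned}
L_3&=\tfrac12u_xu_{t_3}+\tfrac18u_{xx}^2-\tfrac12u_x^3-\tfrac38u_y^2,\\
L_4&=\tfrac12u_xu_{t_4}+\tfrac14u_{xx}u_{xy}-u_x^2u_y-\tfrac12u_yw_y+\tfrac14w_xw_y .
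\end{aligned}$$
Varying $u$ gives the $x$-derivatives of (1), and varying $w$ gives $(u_y-w_x)_y=0$.

## 4 From variational symmetries to a pluri-Lagrangian $d$-form

The construction requires solving a chain of equations for $\mathrm d_x$. For local forms this is done by the algebraic Poincaré lemma [14]. The following lemma, together with (F3), replaces it.

**Lemma 3.** *The module $Z=\Omega^1/\delta\mathfrak m$ is flat.*

*Proof.* The module $Z$ is the direct limit of $Z_l=\Omega^1_l/\delta\mathfrak m_l$, and $\Omega^1_0$ is free. So it suffices to show that if $\Omega_l^1$ is flat, then $Z_l$ and $\Omega^1_{l+1}$ are flat.

Filter $\Omega^1_l$ by the level of the differentiated coordinate. The quotients are $\mathcal A_l\otimes V_i$ with $0\le i\le l$, and they are free over $\mathcal A_l$. Hence $\Omega^j_l\otimes_{\mathcal A_l}\Omega^1_l$ has a filtration with quotients $\Omega^j_l\otimes V_i$. It contains $\Omega_l^{j+1}$ as a direct summand. By (F1), (F2) and induction, $\Omega^j_l$ is flat for all $j\ge1$.

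We have $Z_l\cong\delta\Omega^1_l$. The exact sequences $0\to\delta\Omega_l^j\to\Omega_l^{j+1}\to\delta\Omega_l^{j+1}\to0$ give
$$\operatorname{Tor}_1(Z_l,\cdot)=\operatorname{Tor}_2(\delta\Omega^2_l,\cdot)=\dots=\operatorname{Tor}_{n+1}(\delta\Omega_l^{n+1},\cdot)=0,$$
because $R$ has global dimension $n$. Thus $Z_l$ is flat.

Now put $M=S^{-1}\mathfrak m_l$ and $V=V_{l+1}$. Let $Y_j$ be the span of the products of a form in $\Omega^1_l$ with a monomial of degree at most $j$ in the coordinates of level $l+1$. Let $Y=\bigcup_jY_j$. Then $\delta M\cap Y=\delta\mathfrak m_l$ and $\Omega^1_{l+1}/Y=\mathcal A_{l+1}\otimes V$. In the chain of submodules
$$0\subset\delta M\subset\delta M+Y_0\subset\delta M+Y_1\subset\dots\subset\delta M+Y\subset\Omega^1_{l+1},$$
the successive quotients are therefore
$$M,\qquad Z_l,\qquad\Omega^1_l\otimes\operatorname{Sym}^jV\quad(j\ge1),\qquad\mathfrak m_{l+1}\otimes V .$$
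All of them are flat, the last one by Lemma 1 and (F2). Hence $\Omega^1_{l+1}$ is flat. ∎

**Theorem 4.** *For a hierarchy (3) and a kinetic term $p\cdot z_t$, the following are equivalent.*

*(a) Every $Q_i$ is variational.*

*(b) After adding finitely many potentials, there is a $d$-form $\mathcal L$ with coefficients in $\mathcal J$ such that $\mathcal L_1$ has the form (5) and the coefficients of $\mathrm d\mathcal L$ lie in $\mathcal I^2$.*

*If they hold, $\mathcal L$ can be chosen with the following additional properties.*

*(i) Each $\mathcal L_i$ is a Lagrangian for the $i$-th flow. If Lagrangians $L_i$ are prescribed for some or all flows, then $\mathcal L_i=L_i$ for these.*

*(ii) Every solution is critical, and $\mathrm d\mathcal L=0$ on it.*

*(iii) Every critical field satisfies (3) and (4). In the polynomial case, the critical fields are exactly the solutions.*

*Proof.* We write $\equiv$ for congruence modulo $\mathcal I\Omega^1_{\mathcal J}$.

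Assume (b). Apply the integration by parts of (F2) in all $n+N$ directions. It shows that each element of $\Omega^1_{\mathcal J}/(\mathcal I\Omega^1_{\mathcal J}+\operatorname{Div}\Omega^1_{\mathcal J})$ is uniquely a sum of monomials in the $D_{t_i}$ applied to forms $a\cdot\delta z$, with $a$ taken modulo $\mathcal I$. We compute in this quotient.

For $i\ne1$, the coefficient of $\mathrm dt_1\wedge\mathrm dt_i\wedge\mathrm dx$ in $\delta\mathrm d\mathcal L\equiv0$ gives $D_{t_1}\delta\mathcal L_i=D_{t_i}\delta\mathcal L_1$. By (6) this reads
$$D_{t_1}(\delta\mathcal L_i-D_{t_i}\tilde\vartheta)=D_{t_i}(E_1\cdot\delta z).$$
Uniqueness forces $E_1$ to vanish modulo $\mathcal I$, and then $\delta\mathcal L_i=D_{t_i}\tilde\vartheta$ for all $i$. Applying $\pi$ gives (a).

Now assume (a). Constants in the prescribed $L_i$ can be restored at the end, so we suppose that they vanish at $z=0$.

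*Step 1: a closed form on the hierarchy.* Choose $\eta^a_i\in\Omega^1$ and $b_i\in\mathfrak m$ with
$$\mathfrak D_i\vartheta+\sum_aD_a\eta_i^a=\delta b_i .$$
If $L_i$ is prescribed, take $\eta_i^a=\pi\tilde\eta^a_i$ and $b_i=\pi L_i$ from (6). Put $\mathrm d_t=\sum_i\mathrm dt_i\wedge\mathfrak D_i$ and $\mathrm d=\mathrm d_x+\mathrm d_t$. Since the flows commute, $\mathrm d_t^2=0$. Define
$$\theta_0=\vartheta\,\mathrm dx,\qquad\theta_1=-\sum_{i,a}\eta^a_i\,\mathrm dt_i\wedge(\partial_{x_a}\lrcorner\,\mathrm dx).$$
Then $\mathrm d_t\theta_0+\mathrm d_x\theta_1=\sum_i\delta b_i\,\mathrm dt_i\wedge\mathrm dx$, which is zero as a $Z$-valued form.

Suppose that $\theta_j$, with $1\le j\le n$, has degree $n-j$ in the $\mathrm dx_a$ and satisfies $\mathrm d_t\theta_{j-1}+\mathrm d_x\theta_j=0$ over $Z$. Then
$$\mathrm d_x\mathrm d_t\theta_j=\mathrm d_t^2\theta_{j-1}=0 .$$
By Lemma 3 and (F3), there is $\theta_{j+1}$ with $\mathrm d_t\theta_j+\mathrm d_x\theta_{j+1}=0$ over $Z$. For degree reasons $\theta_{n+1}=0$.

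Choose representatives in $\Omega^1$ and put $\theta=\theta_0+\dots+\theta_n$. Then
$$\mathrm d\theta=\delta\ell \tag{7}$$
for a $d$-form $\ell$ with coefficients in $\mathfrak m$ and $\ell_i=b_i$. Since $\delta\mathrm d\ell=0$ and $\delta$ is injective on $\mathfrak m$, we have $\mathrm d\ell=0$.

*Step 2: a form on arbitrary fields.* For the moment, adjoin all coordinates $v_\alpha$ as potentials. Then $\mathcal A$ is a subalgebra of $\mathcal J$, and $\pi$ is a retraction onto it. Moreover, $\mathcal J$ is the polynomial ring over $\mathcal A$ in the elements $e_y=y-\pi y$, where $y$ runs over the jet variables that are not coordinates of $\mathcal A$. The $e_y$ generate $\mathcal I$.

We lift $\theta$ and $\ell$ to forms $\tilde\theta$ and $\tilde\ell$ over $\mathcal J$ as follows.

- We lift $\vartheta$ to $\tilde\vartheta$.
- If $L_i$ is prescribed, we lift $\eta_i^a$ to $\tilde\eta^a_i$ and $b_i$ to $L_i$.
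- If not, we lift $b_i$ to $p\cdot(z_{t_i}-\pi z_{t_i})+b_i$.
- All other coefficients are lifted by the inclusion $\mathcal A\subset\mathcal J$.

By (7), $\pi$ annihilates $\delta\tilde\ell-\mathrm d\tilde\theta$. Hence
$$\delta\tilde\ell-\mathrm d\tilde\theta\equiv\sum_yc_y\,\delta e_y \tag{8}$$
for unique $d$-forms $c_y$ over $\mathcal A$, almost all zero. Define
$$\mathcal L=\tilde\ell-\sum_yc_ye_y .$$
Then $\delta\mathcal L\equiv\mathrm d\tilde\theta$, so $\delta\mathrm d\mathcal L\equiv0$. Also $\pi\mathrm d\mathcal L=\mathrm d\ell=0$. Thus each coefficient of $\mathrm d\mathcal L$, as a polynomial in the $e_y$, has neither a constant nor a linear term. It therefore lies in $\mathcal I^2$.

Only finitely many potentials occur in $\mathcal L$ and in these polynomials. We complete them to a finite system and discard the others. This proves (b) and (ii).

Consider the coefficient of $\mathrm dt_i\wedge\mathrm dx$ on the left of (8). If $L_i$ is prescribed, it is $E_i\cdot\delta z\equiv0$, so $\mathcal L_i=L_i$. Otherwise the terms $p\cdot\delta z_{t_i}$ cancel, and no differential of a time derivative remains. Then only variables $y$ without time derivatives contribute, and $\mathcal L_i$ has the form (5). The first part of the proof, with $i$ in place of $1$, shows that it is a Lagrangian for the $i$-th flow. This proves (i).

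*Step 3: the Euler-Lagrange equations.* Let $G_1,\dots,G_\nu\in\mathcal I$. Choose $\kappa$ larger than the number of $t_1$-derivatives in every jet variable occurring in $\mathrm d\mathcal L$ or in the $G_\rho$. Add to $\mathcal L$ the form
$$G\,\mathrm dt_1\wedge\mathrm dt_2\wedge\mathrm dx_2\wedge\dots\wedge\mathrm dx_n,\qquad G=\sum_\rho G_\rho\,D_{t_1}^{\kappa+\rho-1}(u^1_{t_1}-Q^1_1).$$
Since $G\in\mathcal I^2$, this preserves (b), (i) and (ii).

The coefficient of $\mathrm dt_1\wedge\mathrm dt_2\wedge\mathrm dx$ in $\mathrm d\mathcal L$ changes by $D_1G$. Its partial derivative with respect to the jet variable $D_1D_{t_1}^{\kappa+\rho}u^1$ is $G_\rho$, plus a combination of $G_{\rho'}$ and $D_1G_{\rho'}$ with $\rho'>\rho$. By descending induction on $\rho$, all $G_\rho$ vanish on critical fields.

We include the equations (3) and (4) among the $G_\rho$. In the polynomial case $\mathcal I$ is a prime differential ideal. By the Ritt-Raudenbush theorem [9] it is the radical of a finitely generated differential ideal, and we include those generators too. This proves (iii). ∎

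If $S=\{1\}$, no potentials are needed, and the $Q_i$ need not vanish at $u=0$. That assumption then serves only to pass from $\delta\mathrm d\ell=0$ to $\mathrm d\ell=0$. Without it, $\mathrm d\mathcal L$ may have a constant term. For $n=1$ this is the existence theorem of [16].

Steps 1 and 2 work one coefficient at a time. For countably many flows they give a single form satisfying (i) and (ii), each coefficient of which involves finitely many potentials.

## 5 From one Lagrangian to variational symmetries

In this section we take the polynomial case. Functions and forms are graded by their degree in $u$, and we choose homogeneous coordinates. The linear part of $Q\in\mathfrak m^m$ is $q(D)u$, where $q$ is a matrix over $S^{-1}R$. We put $q^\dagger(D)=q(-D)^T$.

Let $f$ be homogeneous of degree $r\ge1$. Substitute $u=\sum_{j=1}^r\xi_je^{k_j\cdot x}$, with indeterminate wave vectors $k_j$, and keep the part that is linear in each $\xi_j$. This is well defined by (U). The resulting multilinear form, which is rational in the $k_j$, is the *symbol* of $f$.

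**Lemma 5.** *A homogeneous quasi-local polynomial with zero symbol is zero.*

*Proof.* By polarization we may assume that $f$ is linear in each of $r$ distinct scalar fields $u^j$, $j\in T_0=\{1,\dots,r\}$. Choose the coordinates homogeneous in each field. For $T\subset T_0$, let $\mathcal A(T)$ and $V_l(T)$ be the parts of degree one in each $u^j$ with $j\in T$ and of degree zero in the other fields.

Let $k_j$ act by replacing $u^j$ with its gradient. Then $\mathcal A(T)$ and $V_l(T)$ are modules over $\mathbb R[k_j:j\in T]$, on which $D$ acts as $k_T=\sum_{j\in T}k_j$. By induction on the level, some nonzero polynomial in the $k_j$ multiplies $f$ into a local expression. Local expressions are determined by their symbols. So it suffices to show that $\mathcal A(T_0)$ is torsion-free over $\mathbb R[k_1,\dots,k_r]$.

We use induction on $r$. Suppose that $\mathcal A(T_0)$ has an associated prime $\mathfrak p\ne0$, and fix $j\in T_0$. Each monomial contains exactly one coordinate that involves $u^j$. Filtering by the level $l$ of this coordinate shows that $\mathfrak p$ is associated with one of the modules
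$$\mathcal A(T_0\setminus T)\otimes V_l(T),\qquad j\in T .$$
The first factor is torsion-free by induction, so its finitely generated submodules embed in free ones. Hence $\mathfrak p$ is generated by an associated prime of $V_l(T)$. As $V_0(T)$ is free, we have $l\ge1$, so $\mathfrak p$ contains $P(k_T)$ for some $P\in S$.

The ideal $\mathfrak p$ is invariant under translations of $k_i$ for $i\notin T$. It is not invariant for $i\in T$, because the span of the translates of $P$ contains $1$. Thus $\mathfrak p$ determines $T$. Since $j$ was arbitrary, $T=T_0$. But then $P(D)$ annihilates a nonzero element of $\mathfrak m$, which is impossible. ∎

We write $\iota_X$ for contraction with $\mathfrak D_X$, and $\sim$ for congruence modulo $\operatorname{Div}(\mathfrak m\Omega^1)$.

**Lemma 6.**

*(a) For each $\alpha\in\mathfrak m\Omega^1$ there is a unique $\mathsf E(\alpha)\in\mathfrak m^m$ with $\alpha\sim\mathsf E(\alpha)\cdot\delta u$.*

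*(b) The map $\chi(\alpha)=\mathsf E(\iota_u\delta\alpha)$ on $\Omega^1$ has kernel $\delta\mathfrak m+\operatorname{Div}\Omega^1$.*

*Proof.* (a) The quotient $C$ of $\mathfrak m\Omega^1$ by $\mathfrak m\otimes V_0$ is filtered by the flat modules $\mathfrak m\otimes V_l$, $l\ge1$. Let $f\in\mathfrak m$, and let $v\in V_l$ satisfy $Pv=0$ with $P\in S$. Write $f=P^\dagger g$. Modulo divergences, $f\otimes v$ equals $g\otimes Pv=0$. So $C$ is flat and $C=\operatorname{Div}C$. Hence the inclusion of $\mathfrak m\otimes V_0$ becomes an isomorphism modulo divergences. Now use the integration by parts of (F2).

(b) The map $\chi$ annihilates $\delta\mathfrak m+\operatorname{Div}\Omega^1$, because $\iota_u\delta$ is $R$-linear with values in $\mathfrak m\Omega^1$. The converse follows from Cartan's formula $r\alpha=\iota_u\delta\alpha+\delta\iota_u\alpha$ for $\alpha$ of degree $r$. ∎

Linear evolutionary fields commute with $\iota_u$. Integration by parts therefore gives
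$$\chi(\mathfrak D_{qu}\alpha)=\mathfrak D_{qu}\chi(\alpha)+q^\dagger\chi(\alpha). \tag{9}$$
Let $J(D)u$ be the linear part of $\chi(\vartheta)$. For $\vartheta=(Bu)\cdot\delta u$ we have $J=B-B^\dagger$.

Let $K\in\mathfrak m^m$ have linear part $\Lambda(D)u$. We call $K$ *dispersive* if no eigenvalue branch of $\Lambda(k)$ is an affine function of $k\in\mathbb C^n$. A *symmetry* of $K$ is any $Q\in\mathfrak m^m$ with $[\mathfrak D_K,\mathfrak D_Q]=0$.

**Theorem 7.** *Let $K$ be dispersive and variational. Let $Q,Q'$ be symmetries of $K$ with linear parts $qu$ and $q'u$.*

*(a) The flows of $Q$ and $Q'$ commute if and only if $qq'=q'q$.*

*(b) $Q$ is variational if and only if $Jq+q^\dagger J=0$.*

*Hence Theorem 4 applies to $K$ together with any symmetries whose linear parts pass these two tests.*

*Proof.* Let $a\in\mathfrak m^m$ be homogeneous of degree $r\ge2$, and let $B$ be a matrix over $S^{-1}R$. We claim that
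$$\mathfrak D_{\Lambda u}a=B(D)a\quad\Longrightarrow\quad a=0. \tag{10}$$
The equation is a linear system for the symbol of $a$. Its determinant is the product of the expressions
$$\lambda_1(k_1)+\dots+\lambda_r(k_r)-\mu(k_1+\dots+k_r),$$
where the $\lambda_j$ and $\mu$ run over the eigenvalues of $\Lambda$ and $B$. If $a\ne0$, then by Lemma 5 one factor vanishes identically near a generic point. Its mixed derivatives in $k_1$ and $k_2$ show that $\mu$ is affine. Then $\lambda_1$ is affine, a contradiction.

(a) The commutator is a symmetry with linear part $\pm[q,q']u$. If it is nonzero, its lowest component $a$ satisfies $\mathfrak D_{\Lambda u}a=\Lambda a$. By (10) this component is linear.

(b) Evolutionary fields preserve $\ker\chi$, so they act on the graded space $\Omega^1/\ker\chi$. The class of $\mathfrak D_Q\vartheta$ is annihilated by $\mathfrak D_K$, because
$$\mathfrak D_K\mathfrak D_Q\vartheta=\mathfrak D_Q\mathfrak D_K\vartheta\in\ker\chi .$$
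If this class is nonzero, its lowest component is annihilated by $\mathfrak D_{\Lambda u}$. By (9), the image $a$ of that component under $\chi$ satisfies $\mathfrak D_{\Lambda u}a=-\Lambda^\dagger a$, so $a$ is linear by (10). Thus $Q$ is variational exactly when the linear part of $\chi(\mathfrak D_Q\vartheta)$ vanishes. The part of $\vartheta$ of degree one is exact, so by (9) this linear part is $(Jq+q^\dagger J)u$. ∎

The test in (b) can fail. For $K=u_{xxx}$ and $\vartheta=\frac12u_x\delta u$, the symmetry $u_{xx}$ gives $Jq+q^\dagger J=2D_x^3$. So no choice of potentials yields a form as in Theorem 4 for this pair. The next result shows that such symmetries can be replaced by variational ones. It uses the classical action of symmetries on conservation laws [14].

**Corollary 8.** *Let $\vartheta=\frac12(Ju)\cdot\delta u$, where $J=-J^\dagger$ is invertible over $S^{-1}R$. Let $K$ be dispersive and variational, and let $\Lambda(k)$ have distinct eigenvalues for generic $k$. Then $K$ has infinitely many linearly independent symmetries if and only if it is the first of an infinite sequence of independent commuting flows, each initial segment of which has a $d$-form as in Theorem 4.*

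*Proof.* The "if" part is clear. For the converse, the linear parts of symmetries commute with $\Lambda$, hence with each other. By Theorem 7(a) all symmetries commute. It remains to find infinitely many variational ones.

Put $\omega=\delta\vartheta$, so that $\mathsf E(\iota_X\omega)=JX$. By Cartan's formula, $X$ is variational if and only if $\iota_X\omega\in\ker\chi$. Since $\mathfrak D_K\omega\in\operatorname{Div}\Omega^2$, we have $\mathfrak D_K\iota_X\omega\sim\iota_{[K,X]}\omega$. So $X$ is a symmetry if and only if $\mathfrak D_K\iota_X\omega\sim0$.

The translation $X=D_1u$ has both properties. For a symmetry $Q$, define $Q^\sharp$ by
$$\iota_{Q^\sharp}\omega\sim\mathfrak D_Q\,\iota_{D_1u}\omega .$$
Applying $\mathfrak D_Q$ preserves both properties, so $Q^\sharp$ is a variational symmetry. Its linear part is $J^{-1}(Jq+q^\dagger J)D_1u$. By Theorem 7(b), $Q^\sharp=0$ implies that $Q$ is variational. Thus both the kernel and the image of the linear map $Q\mapsto Q^\sharp$ consist of variational symmetries. At least one of them has infinite dimension. ∎

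## 6 Examples

### 6.1 Potential KP hierarchy

Let $\mathsf L=\partial+\sum_{j\ge1}a_j\partial^{-j}$ with $a_1=u_x$. The derivations
$$\partial_k\mathsf L=[(\mathsf L^k)_+,\mathsf L],\qquad\partial_ku=\operatorname{res}\mathsf L^k$$
commute on the differential polynomials in $u,a_2,a_3,\dots$ [1]. The equations for $k=2$ read $2\partial a_{j+1}=\partial_2a_j-g_j$, where $g_j$ is a differential polynomial in $a_1,\dots,a_j$ without constant term. Reading $\partial$ and $\partial_2$ as $D_x$ and $D_y$, they define elements $a_j\in\mathfrak m$ recursively.

Put $Q_k=\operatorname{res}\mathsf L^k$. Then $\mathfrak D_k$ agrees with $\partial_k$ on $u$. It agrees on each $a_j$ by induction, because $D_x$ is injective on $\mathfrak m$. So the $Q_k$, $k\ge3$, form a hierarchy, which begins with (1).

Linearizing the Lax equations gives
$$q_k=b_+^k-b_-^k,\qquad b_\pm=\tfrac12(D_yD_x^{-1}\pm D_x).$$
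Since $b_\pm^\dagger=b_\mp$, we have $q_k^\dagger=-q_k$. The flow $Q_3$ is dispersive and has the Lagrangian $L_3$. By Theorems 7 and 4, the Lagrangians of Example 2 extend to a local 3-form for any number of flows. This is the extension that was obstructed by nonlocal terms in [18, 19].

### 6.2 Self-dual Yang-Mills and heavenly hierarchies

Let $n\ge3$ and $S=\{\pm D_1^j\}$, and write $u_a=D_au$. Consider the equation
$$u_{1t}=u_{23}+[u_1,u_2] \tag{11}$$
in either of two settings.

- The field $u$ takes values in a finite-dimensional Lie algebra with an invariant nondegenerate symmetric form $\langle\cdot,\cdot\rangle$. For $n=3$ this is a potential form of the self-dual Yang-Mills equation.
- The field $u$ is scalar, $\langle f,g\rangle=fg$, and the bracket is a constant Poisson bracket in the space variables. For $n=3$ and $[f,g]=f_1g_2-f_2g_1$ this is Plebański's second heavenly equation. For $n=5$ and $[f,g]=f_4g_5-f_5g_4$ it is the six-dimensional version of [17].

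In both settings $K=D_1^{-1}(u_{23}+[u_1,u_2])$ has the known Lagrangian
$$L=\tfrac12\langle u_1,u_t\rangle-\tfrac12\langle u_2,u_3\rangle+\tfrac13\langle u,[u_1,u_2]\rangle .$$
It is dispersive, since $\Lambda(k)=k_2k_3/k_1$ for $k=(k_1,\dots,k_n)$.

We check that the usual recursion operator (see [3]) works in $\mathcal A$. Put $A=D_3+[u_1,\cdot\,]$ and $B=\mathfrak D_K+[u_2,\cdot\,]$. Equation (11) gives $AB=BA$. A function $Q$ is a symmetry if and only if it is annihilated by
$$D_1B-D_2A=BD_1-AD_2 .$$
For a symmetry $Q$, put $\mathcal RQ=D_1^{-1}AQ$. Then $D_1(D_2\mathcal RQ-BQ)=0$, so $D_2\mathcal RQ=BQ$. Hence
$$(BD_1-AD_2)\mathcal RQ=BAQ-ABQ=0 .$$
So $\mathcal R^ju_1$ and $\mathcal R^ju_2$ are symmetries for all $j\ge0$, and $\mathcal Ru_2=K$. Their linear parts are given by the scalar odd operators $(D_3/D_1)^jD_1$ and $(D_3/D_1)^jD_2$, which pass both tests of Theorem 7.

Therefore $L$ extends to a pluri-Lagrangian $(n+1)$-form for any number of these flows, and its critical fields are exactly the solutions. This gives 4-forms for the self-dual Yang-Mills and second heavenly hierarchies, and a 6-form for the six-dimensional one. We know of no earlier forms of these degrees for these hierarchies.

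### 6.3 Sine-Gordon equation and modified KdV hierarchy

The theorem of [16] does not cover the sine-Gordon equation, which is not a local evolution equation. Its first coefficients were checked there by direct calculation. In the smooth case with $n=1$ and $S=\{\pm D_x^j\}$, it is the flow $Q_1=D_x^{-1}\sin u$, with Lagrangian $\frac12u_xu_{t_1}-\cos u$.

Let $Q_2=u_{xxx}+\frac12u_x^3,\ Q_3,\dots$ be the potential modified KdV flows. They commute, have Lagrangians $\frac12u_xu_{t_i}-h_i$, and are symmetries of the sine-Gordon equation (see [16, Section 5.3]). The last property means that
$$D_x\mathfrak D_1Q_i=Q_i\cos u=D_x\mathfrak D_iQ_1 .$$
Hence $\mathfrak D_1$ and $\mathfrak D_i$ commute. Theorem 4 gives a 2-form, in $u$ and finitely many potentials, that contains these Lagrangians for any number of flows.

## 7 Conclusions

For quasi-local hierarchies in any dimension, the variational property of the flows is necessary and sufficient for a pluri-Lagrangian form with a given kinetic term and the double zero property. In the dispersive polynomial case it reduces to one Lagrangian and a condition on linear parts. Under the assumptions of Corollary 8, infinitely many symmetries always produce an infinite pluri-Lagrangian hierarchy.

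Our results concern translation-invariant evolution equations whose nonlocalities come from constant-coefficient operators. They are existence results. They give neither closed formulas for all coefficients nor the least number of potentials, and both would be worth finding for the hierarchies of Section 6.2.
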